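# Moisture fronts in porous media with hysteresis: bounded speed, confinement, and absence of fingering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Richards equation and its nonlinear Darcy analogue when the moisture content is a Preisach operator of the pressure, and the permeability depends on the moisture content and may vanish in the dry state. Weak solutions exist without convexity assumptions, and each of them stays below every time-increasing supersolution of the equation built on the primary wetting curve. Without gravity, an integral over this curve decides whether the propagation speed is bounded. With gravity, water released from a bounded set never leaves a fixed paraboloid. Finally, hysteresis does not break a planar infiltration front into fingers: laterally periodic perturbations of any size that lie below a planar wave stay bounded, and the front becomes planar again if the soil ahead is not completely dry.

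## Introduction

Water entering a dry soil advances behind a sharp front, and the soil it leaves behind drains along a different curve from the one along which it was wetted. Both effects are contained in the system

$$\theta_t=\operatorname{div}\big(\kappa(\theta)\,|\nabla u-e|^{p-2}(\nabla u-e)\big),\qquad \theta=G[u],\tag{0.1}$$

in $\mathbb R^N\times(0,\infty)$. Here $u\ge0$ is the pressure measured from the dry state, $\theta$ is the moisture content, $G$ is a Preisach operator, $\kappa$ is the permeability, $e$ is the gravity vector, and $p\ge2$. The Richards equation is the case $p=2$, $e\ne0$, $\kappa(0)=0$.

Without hysteresis, fronts are understood through the comparison principle and the $L^1$-contraction. See [18, 13] for criteria for bounded speed and [17] for the stability of traveling waves. With hysteresis, Gavioli and Krejčí [12] proved bounded speed for constant $\kappa$, $e=0$ and $p>3$, and argued by analogy that $p>3$ should be necessary. Detmann, Gavioli, Krejčí and Zhang [5] treated the Richards equation without hysteresis. They showed that the wet region is bounded from above and grows at most like $\sqrt t$ sideways and like $t$ downward. They list the description of the support in the hysteretic case as an open problem.

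The obstacle is that $\kappa(G[u])$ is not a function of $u$. There is no Kirchhoff transformation, and Hilpert's inequality [14] no longer compares solutions. For play-type hysteresis, Schweizer [19] showed that the $L^1$-contraction fails and that planar fronts are unstable for suitable initial and boundary data. The existence results for Preisach operators in [2, 9, 10, 11, 12] require either a rate-dependent term, or a convexifiable operator and a permeability bounded away from zero.

The same obstacle lies behind an old question in hydrology: can the Richards equation with hysteresis produce gravity fingers under steady infiltration? Numerical experiments [7], stability analysis [6], and a monotonicity argument for uniform infiltration [8] suggest that it cannot. A perturbed front is, however, not a pure wetting process, since its leading parts may lose water sideways and drain.

Our starting point is that one half of the comparison principle survives. No state lies below the primary wetting curve. Hence, wherever $u$ exceeds a barrier lying on that curve, the difference of the permeabilities is controlled by a one-sided relative energy. This gives Theorem 1.5. From it we derive the bounds on the wet region in Theorems 1.6 and 1.7; the converse part of Theorem 1.6 proves the necessity of $p>3$ in [12] for nonnegative solutions. For planar fronts we find a Lyapunov functional that absorbs the hysteresis error, which leads to the stability result, Theorem 1.8.

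We do not prove uniqueness. Instead, all qualitative statements are shown for every weak solution. The convergence in Theorem 1.8 is not proved for a completely dry soil ahead, and initial pressures above the infiltration pressure are not covered.

Section 1 contains the definitions and results. Solutions are constructed by time discretization in Sections 2 and 3. The comparison principle is proved in Section 4 and applied to the wet region in Section 5. Section 6 treats planar fronts.

## 1 Statement of the problem

We write $x=(x',z)$, where $z=x_N$ is the depth, and put $A(\eta)=|\eta|^{p-2}\eta$ and $v\vee\delta=\max\{v,\delta\}$. Constants $C$ may change from line to line.

**Definition 1.1.** Let $P=\{(a,b):|a|<b\}$ and $d\mu=\rho(a,b)\,da\,db$. A point $(a,b)\in P$, called a *pore*, fills at pressure $b$ and empties at pressure $a$. For an input $u(x,\cdot)\ge0$ continuous in time, its state $s(x,t,a,b)$ equals $1$ (full) if $u\ge b$, equals $0$ (empty) if $u\le a$, and does not change while $a<u<b$. The initial state $s_0$ is given and obeys the first two rules with $u=u_0$. The *Preisach operator* and its *primary wetting curve* are

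$$G[u](x,t)=\int_P s(x,t,a,b)\,d\mu,\qquad \Gamma(v)=\mu\{b\le v\}.$$

We put $K(v)=\kappa(\Gamma(v))$. We denote by $M_0(x)$ the least number such that $\mu$-almost all pores with $b>M_0(x)$ are initially empty at $x$.

This is equivalent to the play formulation in [12], with $a=v-r$ and $b=v+r$; see [15, Section II.3]. The virgin memory of [12] is the state in which all of $P$ is empty. Note that

$$\theta-\Gamma(u)=\mu\{\text{full pores with }b>u\}\ge0.\tag{1.1}$$

**Hypothesis 1.2.**

(i) The density $\rho\ge0$ is integrable on bounded sets and positive a.e. where $a>0$. Moreover, $\Gamma\in C^2(0,\infty)$ and $\Gamma'>0$.

(ii) The permeability $\kappa$ is continuous and nondecreasing on $[0,\infty)$, and positive and locally Lipschitz on $(0,\infty)$.

(iii) Either $e=0$, or $e=e_N$. In the second case $\kappa(0)=0$ and $\rho=0$ for $a<0$, so that $\theta=0$ whenever $u=0$.

(iv) The data $u_0,s_0$ are measurable, and $0\le u_0\le M_0\le U$ for a constant $U>0$.

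This hypothesis is assumed throughout.

**Definition 1.3.** A function $u\ge0$ is a *weak solution* if the following holds for every $T>0$.

- It is bounded on $\mathbb R^N\times(0,T)$. For a.e. $x$ it is continuous in $t$, with $u(x,0)=u_0(x)$.
- For each $\delta>0$ we have $u\vee\delta\in L^p(0,T;W^{1,p}_{loc})$. This defines $\nabla u$ on $\{u>0\}$, and we put $\nabla u=0$ elsewhere.
- With $\theta=G[u]$, the dissipation is uniformly locally finite:

$$\sup_{y}\int_{B_1(y)}\Big(\int_0^T\kappa(\theta)|\nabla u|^p\,dt+\int_P(b-a)\operatorname*{Var}_{[0,T]}s\,d\mu\Big)dx<\infty.\tag{1.2}$$

- With $q=\kappa(\theta)A(\nabla u-e)$, for all $0\le t_1<t_2\le T$ and $\varphi\in C_c^\infty(\mathbb R^N)$,

$$\int\big(\theta(t_2)-\theta(t_1)\big)\varphi\,dx+\int_{t_1}^{t_2}\!\!\int q\cdot\nabla\varphi\,dx\,dt=0.\tag{1.3}$$

**Theorem 1.4.** *There exists a weak solution. If the data are periodic in $x'$, there exists a weak solution with the same periods.*

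**Theorem 1.5.** *Let $u$ be a weak solution. Let $\bar u\in C^1(\mathbb R^N\times[0,T])$ have bounded derivatives and satisfy*

$$\inf\bar u>0,\qquad\bar u_t\ge0,\qquad\bar u(\cdot,0)\ge M_0.$$

*Assume that $u\le\bar u$ outside a closed set $Z$, which may be the whole domain, and that*

$$\Gamma(\bar u)_t\ge\operatorname{div}\big(K(\bar u)A(\nabla\bar u-e)\big)\tag{1.4}$$

*in distributions in a neighborhood of $Z$. Then, for a.e. $x$ and all $t\le T$, almost all pores with $b>\bar u(x,t)$ are empty. In particular, $u\le\bar u$ and $\theta\le\Gamma(\bar u)$.*

The choice $\bar u=U$ shows that $u\le U$ for every weak solution.

**Theorem 1.6.** *Let $e=0$, let $M_0=0$ outside $B_{R_0}$, and let $u_0\not\equiv0$. Put*

$$I=\int_0^U\Big(\frac{K(v)}{\Gamma(v)}\Big)^{1/(p-1)}dv.$$

*(i) If $I<\infty$, then for every weak solution both $u$ and $\theta$ vanish for*

$$|x|\ge R_0+p\Big(\frac I{p-1}\Big)^{(p-1)/p}t^{1/p}.$$

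*(ii) If $I=\infty$, no weak solution has bounded support in $\mathbb R^N\times[0,t_1]$ for any $t_1>0$.*

The drying curves therefore play no role in the criterion. In the setting of [12], $\kappa$ is constant and $\Gamma(v)$ is comparable to $v^2$, so that $I<\infty$ exactly when $p>3$. Part (ii) does not use the smoothness of $\Gamma$.

**Theorem 1.7.** *Let $p=2$ and $e=e_N$. Let $\kappa\in C^1[0,\infty)$ with $\kappa'>0$ on $(0,\infty)$, and let $M_0=0$ outside $B_{R_0}$. Every weak solution has the following properties.*

*(i) For all times,*

$$u(x,t)\le\Big(U+R_0-\frac{|x|-z}2\Big)^+.$$

*Moreover, $u=0$ for $z\ge U+R_0+c_0t$, where $c_0=2\max_{[0,\Gamma(2U)]}\kappa'$.*

*(ii) Let $N\ge2$. Assume that $vK'(v)\le nK(v)$ and $\kappa'(\Gamma(v))\le Cv^m$ on $(0,2U]$, with some $n>0$ and $m\ge0$. Let $0<\alpha<(N-1)/(2n+N-1)$. Then $u\le C(1+z^+)^{-\alpha}$, and the wet region is contained in the set*

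$$|x'|\le C(1+z^+)^{(1-\alpha)/2},\qquad -U-R_0\le z\le C(1+t)^{1/(1+\alpha m)}.$$

Thus the lateral spreading at each depth is bounded for all times, by a paraboloid that depends neither on the permeability nor on the hysteresis. We do not claim that the exponents in (ii) are optimal.

For the last result, let $p=2$ and $e=e_N$, and let $\kappa\in C^1[0,\infty)$ be strictly convex. Fix pressures $0\le u_+<u_-$ and put $\theta_\pm=\Gamma(u_\pm)$. Let $\ell$ be the affine function that agrees with $\kappa$ at $\theta_\pm$, and let $c$ be its slope. A *planar wetting front* is a function $W(z-ct)$, where $W$ decreases from $u_-$ to $u_+$ according to

$$-W'=j(W),\qquad j(v)=\frac{\ell(\Gamma(v))}{K(v)}-1>0\quad\text{for }u_+<v<u_-.\tag{1.5}$$

It satisfies (1.4) with equality. If $u_+=0$, then $W$ vanishes beyond a finite point. Let $\Sigma=\mathbb T^{N-1}\times\mathbb R$, where the periods of the torus are arbitrary.

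**Theorem 1.8.** *Let $u$ be a weak solution periodic in $x'$, and assume that*

$$M_0(x)\le W(z),\qquad m_0:=\int_\Sigma\big(\Gamma(W(z))-\theta(x,0)\big)dx<\infty.$$

*(i) For all $t>0$ we have $u\le W(z-ct)$, $\theta\le\Gamma(W(z-ct))$, and*

$$\int_\Sigma\big|\theta(x,t)-\Gamma(W(z-ct))\big|\,dx=m_0.$$

*(ii) If $u_+>0$, there exists $h\ge0$ such that, as $t\to\infty$,*

$$u(x+cte,t)\to W(z+h),\qquad\theta(x+cte,t)\to\Gamma(W(z+h))\qquad\text{in }L^1_{loc}(\Sigma).$$

By (i), there is no saturation overshoot, no part of the front outruns the planar wave, and the volume of soil bypassed by the water stays bounded. No smallness is assumed. If $u_+>0$, the theorem covers every perturbation of a planar front that is confined to a bounded range of depths and keeps $M_0$ below some constant smaller than $u_-$ there.

## 2 Time discretization

Let $\tau=1/n$. Let $\Omega_n$ be the torus obtained from $(-n,n)^N$; in the periodic case we keep the given periods in $x'$. We restrict the data to $\Omega_n$ and look for $u_i\in W^{1,p}(\Omega_n)$, $i\ge1$, such that

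$$\int_{\Omega_n}\Big(\frac{\theta_i-\theta_{i-1}}\tau\varphi+q_i\cdot\nabla\varphi\Big)dx=0,\qquad q_i=(\kappa(\theta_i)+\tau)A(\nabla u_i-e),\tag{2.1}$$

for all $\varphi\in W^{1,p}(\Omega_n)$. Here $\theta_i=G[\hat u^n](i\tau)$, and $\hat u^n$ is the piecewise linear interpolant of the $u_i$. The piecewise constant interpolants are denoted by $u^n,\theta^n,q^n$.

### 2.1 Uniform upper bounds

Given the state at step $i-1$, we have $\theta_i=B(x,u_i)$, with $B$ continuous and nondecreasing in $u_i\in[0,U]$. Let $[v]$ be the projection of $v$ onto $[0,U]$. In (2.1), replace $\theta_i$ by $B(x,[u_i])+u_i-[u_i]$ in the first term and by $B(x,[u_i])$ in the permeability. The resulting operator is coercive and of Leray–Lions type, so the modified problem has a solution [16].

Test it by $(u_i-U)^+$. On $\{u_i>U\}$ we have $B=\Gamma(U)\ge\theta_{i-1}$, and the permeability is constant. By the monotonicity of $A$,

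$$\int A(\nabla u_i-e)\cdot\nabla(u_i-U)^+\ge\int A(-e)\cdot\nabla(u_i-U)^+=0.$$

Hence $u_i\le U$. Testing by $\min\{u_i,0\}$ gives $u_i\ge0$. Indeed, either $e=0$, or $B(x,0)=0$ and the permeability is again constant. Thus (2.1) is solved, and pores with $b>U$ stay empty.

### 2.2 Switching inequality

Let $\Delta(v,v')$ be the triangle of pores whose two thresholds lie between $v$ and $v'$. The function

$$\omega(h)=\min_{0\le v\le U-h}\int_{\Delta(v,v+h)}(b-a)\,d\mu$$

is nondecreasing, and positive for $h>0$.

**Lemma 2.1.** *Fix $x$, indices $k<k'\le l$, and a nondecreasing function $\phi$. Let $n_+$ and $n_-$ count how often a pore fills and empties in the steps $k+1,\dots,l$. Then*

$$\sum_{i=k+1}^l(\theta_i-\theta_{i-1})\phi(u_i)\ge\int_P\big(\phi(b)-\phi(a)\big)\max\big\{\min(n_+,n_-),\mathbf 1_{\Delta(u_k,u_{k'})}\big\}\,d\mu-\Gamma(U)|\phi(u_k)|.$$

*Proof.* Since $|\theta_l-\theta_k|\le\Gamma(U)$, we may assume that $\phi(u_k)=0$. A pore fills only if $u_i\ge b$, and empties only if $u_i\le a$. The sum is therefore at least $\int(n_+\phi(b)-n_-\phi(a))\,d\mu$.

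A pore that is empty at step $k$ has $\phi(b)\ge0$ and $n_+\ge n_-$. It contributes at least $n_-(\phi(b)-\phi(a))$. If it also lies in $\Delta(u_k,u_{k'})$, then $\phi(a)\ge0$ and $n_+\ge1$, and it contributes at least $n_+(\phi(b)-\phi(a))$. Pores that are full at step $k$ are symmetric. ∎

Let $\zeta\ge0$ be a smooth cutoff function. Test (2.1) by $u_i\zeta^p$, and use Lemma 2.1 with $\phi(v)=v$ together with Young's inequality. For each $T$ and each unit ball $B$ we get

$$\int_B\Big(\int_0^T(\kappa(\theta^n)+\tau)|\nabla u^n-e|^p\,dt+\int_P(b-a)\operatorname*{Var}_{[0,T]}s^n\,d\mu\Big)dx\le C,\tag{2.2}$$

with $C$ independent of $n$ and $B$. Hence $q^n$ is locally bounded in $L^{p'}$. By (1.1), $\nabla(u^n\vee\delta)$ is locally bounded in $L^p$ for each $\delta>0$. We also note that $q^n\cdot\nabla u^n\ge-C$ pointwise.

Next, test (2.1) by $\min\{u_i,\delta\}\zeta$. The same lemma and (2.2) give

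$$\iint_{\{u^n<\delta\}}|q^n|^{p'}\zeta\le C\delta+C|e|\Big(\kappa\big(\mu\{a<\delta,\ b\le U\}\big)+\tau\Big).\tag{2.3}$$

By Hypothesis 1.2 (iii), the right-hand side tends to zero as $\delta,\tau\to0$.

## 3 Proof of Theorem 1.4

Fix $T$, $\delta>0$ and a cutoff function $\zeta$, and put $y^n=u^n\vee\delta$. All spatial norms are taken over a ball containing the support of $\zeta$. Subsequences are chosen diagonally.

*Step 1: compactness in $L^1$.* We adapt the argument of Alt and Luckhaus [1]. For $k\ge1$, test the steps $k+1,\dots,l$ by $(u_i\vee\delta-u_k\vee\delta)\zeta$. Lemma 2.1 gives

$$\int\omega\big(|u_l\vee\delta-u_k\vee\delta|\big)\zeta\le C\tau\sum_{i=k+1}^l\Big(1+\|q_i\|_{p'}^{p'}+\|\nabla(u_k\vee\delta)\|_p^p\Big).$$

Summing over $k$ with $h=(l-k)\tau$ fixed, we obtain

$$\iint\omega\big(|y^n(t+h)-y^n(t)|\big)\zeta\le Ch.$$

Together with the gradient bound, this makes $y^n$ compact in $L^1_{loc}$ for every $\delta$. Hence $u^n\to u$ a.e. along a subsequence, and $y:=u\vee\delta\in L^p(0,T;W^{1,p}_{loc})$.

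*Step 2: convergence uniform in time.* This step excludes short spikes, which would remain recorded in the memory. Given $\varepsilon>0$, there are a partition $0=\sigma_0<\dots<\sigma_J=T$ and a step function $w$, equal to $w_j\in W^{1,p}$ on $(\sigma_j,\sigma_{j+1}]$ with $\delta\le w_j\le U$, such that

$$\|w-y\|_{L^p(0,T;W^{1,p})}\le\varepsilon,\qquad\limsup_n\sum_{j<J}\|y^n(\sigma_j)-w_j\|_1\le\varepsilon.\tag{3.1}$$

Indeed, let $w_0$ be a mollification of $u_0\vee\delta$, and put $w_j=y(\sigma_j)$ for $j\ge1$. By the continuity of translations in $L^p$, a sufficiently fine and suitably shifted equidistant partition satisfies (3.1). For each $n$, we move $\sigma_j$ up to the next grid point. This leaves $y^n(\sigma_j)$ unchanged and changes $w$ by $o(1)$ as $n\to\infty$.

Let $\chi$ be nondecreasing and 1-Lipschitz, with $\chi(0)=0$. Test (2.1) on the $j$-th interval by $\chi(y^n-w_j)\zeta$ and sum. By Lemma 2.1 and (3.1),

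$$\limsup_n\Big(D_n+\int_0^T\!\!\int q^n\cdot\nabla\big(\chi(y^n-w)\zeta\big)\Big)\le C\varepsilon,\tag{3.2}$$

where $D_n\ge0$ collects the integrals over the triangles.

First take $\chi(r)=(|r|-\delta)^+\operatorname{sign}r$. The flux term in (3.2) is at least

$$-C\iint_{S_n}(1+|q^n|)(1+|\nabla w|),\qquad S_n=\{|y^n-w|>\delta\}.$$

We have $\limsup_n|S_n|\le C\varepsilon/\delta$, and $\nabla w$ is $\varepsilon$-close in $L^p$ to the fixed function $\nabla y$. By Hölder's inequality, $\limsup_nD_n\to0$ as $\varepsilon\to0$.

Suppose that at a point $x$ we have $|y^n(\sigma_j)-w_j|\le\delta$, but $|y^n(t)-w_j|\ge2\delta$ at some time of the $j$-th interval. Then this point contributes at least $\omega(\delta)\zeta(x)$ to the integrand of $D_n$. Consequently, for large $n$,

$$\sup_{0\le t\le T}|\hat u^n(x,t)-w(x,t)|\le C\delta$$

for all $x\in\{\zeta=1\}$ outside a set whose measure tends to zero with $\varepsilon$. Since $\delta$ is arbitrary, $x\mapsto\hat u^n(x,\cdot)\in C[0,T]$ is locally a Cauchy sequence in measure. Along a subsequence, $\hat u^n(x,\cdot)\to u(x,\cdot)$ uniformly for a.e. $x$.

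For such $x$ and any $t$, the state of a pore converges unless $a$ or $b$ is an endpoint value or a local extremal value of $u(x,\cdot)$ on $[0,t]$. There are only countably many such values. Hence $s^n\to s$ for $\mu$-a.e. pore, $\theta^n\to\theta=G[u]$, and $\operatorname{Var}s\le\liminf\operatorname{Var}s^n$.

*Step 3: the flux.* We use truncations in the spirit of [3]. Take $\chi(r)=r$ in (3.2) and let $\varepsilon\to0$. Then

$$\limsup_n\iint q^n\cdot\nabla(y^n-y)\,\zeta\le0.$$

Choose $\delta$ with $|\{u=\delta\}|=0$. The part of this integral over $\{u^n\le\delta\}$ tends to zero, because $\mathbf 1_{\{u^n\le\delta\}}\nabla y\to0$ in $L^p$. On $\{u^n>\delta\}$ we have, with some $c_\delta>0$,

$$q^n\cdot\nabla(y^n-y)\ge c_\delta|\nabla(y^n-y)|^p+(\kappa(\theta^n)+\tau)A(\nabla y-e)\cdot\nabla(y^n-y).$$

The integral of the last term tends to zero, as it pairs a strongly convergent sequence with a weakly null one. Thus $q^n\to q$ locally in measure on $\{u>0\}$. By (2.3), $q^n\to0=q$ locally in measure on $\{u=0\}$. The bound in $L^{p'}$ allows us to pass to the limit in (2.1), and (1.2) follows from (2.2) by Fatou's lemma. ∎

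## 4 Comparison with wetting solutions

### 4.1 Energy inequality

**Lemma 4.1.** *Let $u$ be a weak solution. Let $\phi(x,t,v)$ be Lipschitz, compactly supported in $x$, nondecreasing in $v$, and independent of $v$ for $v\le\delta$, for some $\delta>0$. Then, for $0\le t_1<t_2$,*

$$\Big[\int\!\!\int_Ps\,\phi(x,t,b)\,d\mu\,dx\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\Big(\int_Ps\,\phi_t(x,t,b)\,d\mu-q\cdot\nabla\big(\phi(x,t,u)\big)\Big)dx\,dt.\tag{4.1}$$

*Proof.* Both sides are continuous in $t_2$, so we may assume that $u(t_2)\vee\delta\in W^{1,p}_{loc}$. Choose partitions $(\sigma_j)$ of $[t_1,t_2]$, with mesh tending to zero, for which the step functions with values $\phi(\cdot,\sigma_j,u(\sigma_j))$ on $(\sigma_{j-1},\sigma_j]$ converge to $\phi(x,t,u)$ in $L^p(t_1,t_2;W^{1,p})$. Use these values as test functions in (1.3) and sum over $j$. The flux terms converge.

With $s_j=s(\sigma_j)$, the contribution of one pore to the remaining terms is

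$$\sum_j(s_j-s_{j-1})\phi(\sigma_j,b)+\sum_j(s_j-s_{j-1})\big(\phi(\sigma_j,u(\sigma_j))-\phi(\sigma_j,b)\big).$$

The first sum converges boundedly to $[s\phi]_{t_1}^{t_2}-\int s\phi_t\,dt$.

In the second sum, the terms with $s_j<s_{j-1}$ are nonnegative, since $u(\sigma_j)<b$ there. The terms with $s_j>s_{j-1}$ are at least $-C(b-a)$, since $u(\sigma_j)>a$. They tend to zero, because $u$ is continuous in time, the pore switches finitely often, and it fills at $u=b$. The second sum is thus bounded below by $-C(b-a)\operatorname{Var}s$ and has a nonnegative lower limit. Fatou's lemma and (1.2) give (4.1). ∎

The choice $\phi=(v\vee\delta)\zeta^p$, followed by $\delta\to0$, shows that

$$\int_t^{t+1}\!\!\int_{B_1(y)}|q|^{p'}\le C,\tag{4.2}$$

where $C$ depends on $t$ and $y$ only through the bound for $u$.

### 4.2 Proof of Theorem 1.5

We use a one-sided version of the relative energy method [4]. Put

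$$w=(u-\bar u)^+,\qquad X=\int_Ps\,\mathbf 1_{\{b>\bar u\}}\,d\mu,\qquad E=\int_Ps\,(b-\bar u)^+\,d\mu.$$

Then $E=0$ at $t=0$. Wherever $X>0$, the value $\bar u$ lies in a fixed compact subset of $(0,\infty)$. All pores with $b\le u$ are full, so

$$X\ge\Gamma(\bar u+w)-\Gamma(\bar u).$$

Since $\mu\{\bar u<b<\bar u+r\}\le Cr$ on bounded ranges, half of the mass $X$ has $b-\bar u\ge X/C$. Therefore

$$w\le CX,\qquad X^2\le CE,\qquad\Gamma'(\bar u)w-X\le Cw^2.\tag{4.3}$$

The decisive observation is that on $\{w>0\}$ all pores with $b\le\bar u$ are full. There,

$$\theta-\Gamma(\bar u)=X,\qquad\text{and hence}\qquad|\kappa(\theta)-K(\bar u)|\le CX.\tag{4.4}$$

Let $\zeta=\exp(-\sqrt{1+|x|^2})$ and $\bar q=K(\bar u)A(\nabla\bar u-e)$. By (1.2), Lemma 4.1 extends to $\phi=(v-\bar u)^+\zeta$. Since $w=0$ outside $Z$, we may test (1.4) by $w\zeta$. Adding the two inequalities, we get

$$\int E(t)\zeta\le\int_0^t\!\!\int\Big(\bar u_t\big(\Gamma'(\bar u)w-X\big)\zeta-(q-\bar q)\cdot\nabla(w\zeta)\Big).\tag{4.5}$$

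The first term is at most $CE\zeta$, by (4.3) and because $0\le\bar u_t\le C$.

On $\{w>0\}$ put $\eta=\nabla u-e$, $\bar\eta=\nabla\bar u-e$ and $D=(|\eta|+|\bar\eta|)^{p-2}|\nabla w|^2$. Write

$$q-\bar q=\kappa(\theta)\big(A(\eta)-A(\bar\eta)\big)+\big(\kappa(\theta)-K(\bar u)\big)A(\bar\eta).$$

Here $\kappa(\theta)$ is bounded away from zero and $\bar\eta$ is bounded. By (4.4) and Young's inequality, there is $c_1>0$ such that

$$(q-\bar q)\cdot\nabla w\ge c_1D-CX^2,\qquad|q-\bar q|\,w\le c_1D+CX^2.$$

For the second inequality, distinguish whether or not $|\nabla w|$ exceeds a large multiple of $w$. If it does not, $\eta$ is bounded.

Since $|\nabla\zeta|\le\zeta$, inequality (4.5) becomes $\int E(t)\zeta\le C\int_0^t\int E\zeta$. Gronwall's lemma gives $E=0$. ∎

## 5 Bounded speed of propagation

Theorem 1.5 requires positive barriers. We therefore lift each barrier to a level $\varepsilon>0$ and let $\varepsilon\to0$ at the end.

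### 5.1 Traveling wave solutions

*Proof of Theorem 1.6 (i).* As in [12], we take the envelope of planar waves. For $c>0$ let $F$ solve

$$K(F)(F')^{p-1}=c\big(\Gamma(F)-\Gamma(\varepsilon)\big),\qquad F(0)=U,$$

in the range $\varepsilon<F\le2U$. Continue it by the constant $\varepsilon$ if that value is reached, and linearly above $2U$.

For $|\nu|=1$, the function $\bar u=F(ct+R_0-\nu\cdot x)$ satisfies (1.4) with equality where $\bar u<2U$, and $\bar u(\cdot,0)\ge M_0$. Theorem 1.5 applies with $Z=\{\bar u\le U\}$.

The profile falls from $U$ to a level $v>\varepsilon$ over the distance

$$\int_v^U\Big(\frac{K}{c(\Gamma-\Gamma(\varepsilon))}\Big)^{1/(p-1)}.$$

As $\varepsilon\to0$, this tends to a number smaller than $Ic^{-1/(p-1)}$. Hence $u=\theta=0$ for

$$\nu\cdot x\ge R_0+ct+Ic^{-1/(p-1)}.$$

It remains to vary $\nu$ and minimize over $c$. ∎

### 5.2 Necessity of the integral condition

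*Proof of Theorem 1.6 (ii).* Suppose that $u=0$ for $|x|\ge R$ and $t\le t_1$. We use an estimate of logarithmic type, as in Moser's theory. Put

$$J(v)=1+\int_v^U\Big(\frac K\Gamma\Big)^{1/(p-1)},\qquad f(v)=\int_v^U\frac{|J'|}{\Gamma J^p}.$$

Then $J(0+)=\infty$, and

$$\int_0^Uf\,d\Gamma=\int_0^U\frac{|J'|}{J^p}\le\frac1{p-1},\qquad K|f'|=|(\log J)'|^p.$$

Apply Lemma 4.1 to $\phi=-f(v\vee\delta)\zeta$, where $\zeta=1$ on $B_{R+1}$. Outside $B_R$ the flux vanishes and the states do not change. Since $\kappa(\theta)\ge K(u)$ by (1.1), we obtain

$$\int_0^{t_1}\!\!\int\big|\nabla\log J(u\vee\delta)\big|^p\le\frac{|B_R|}{p-1}.$$

The function $\log J(\delta)-\log J(u\vee\delta)$ vanishes outside $B_R$. By the Poincaré inequality it is bounded in $L^p$ independently of $\delta$. On $\{u>0\}$ it tends to infinity as $\delta\to0$. Hence $u=0$ a.e. for $t<t_1$, and continuity in time gives $u_0=0$, a contradiction. ∎

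### 5.3 Proof of Theorem 1.7

Let $F$ solve

$$F'=1-\frac{K(\varepsilon)}{K(F)},\qquad F(2U)=2U.$$

Then $F>\varepsilon$ and $0<F'<1$. For $r\le2U$ we have $F(r)\ge r$, and $F(r)\to r^+$ as $\varepsilon\to0$. For $\bar u=F(\psi)$,

$$K(\bar u)(\nabla\bar u-e)=\big(K(F)-K(\varepsilon)\big)(\nabla\psi-e)-K(\varepsilon)e.$$

After division by $F'$, inequality (1.4) therefore reads

$$\Gamma'(F)\psi_t\ge K(F)\Delta\psi+K'(F)\big(|\nabla\psi|^2-\psi_z\big).\tag{5.1}$$

*The paraboloid.* For $|\nu|=1$ let $\psi=U+R_0+\frac12(z-\nu\cdot x)$. Then $|\nabla\psi|^2=\psi_z$, so (5.1) holds, and $\psi\ge U$ on $B_{R_0}$. Theorem 1.5 gives $u\le\psi^+$. The infimum over $\nu$ is the first bound in (i).

*The depth.* Suppose that $u\le V\le U$ for $z\ge D$ and all times, where $D\ge R_0$. Let

$$\psi=U+D+c_Vt-z,\qquad c_V=2\max_{[0,\Gamma(2V)]}\kappa'.$$

Outside $Z=\{\psi\le V\}$ we already know that $u\le F(\psi)$. For small $\varepsilon$ we have $F(\psi)<2V$ near $Z$. There (5.1) holds, because $K'=\kappa'(\Gamma)\Gamma'$. Hence

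$$u=0\quad\text{for }z\ge U+D+c_Vt.\tag{5.2}$$

The choice $D=R_0$, $V=U$ completes the proof of (i).

*Decay with depth.* The next barrier imitates a Barenblatt profile, with depth in the role of time. The condition on $\alpha$ allows us to choose $\beta$ with

$$n\alpha<\beta(N-1),\qquad2\beta<1-\alpha.$$

For a large number $r_0$ put $r=|x+r_0e|$, $\tilde z=z+r_0$, and

$$\psi=\tfrac32U(r_0/r)^\alpha-\beta(r-\tilde z).$$

We use $\psi$ near $Z=\{z\ge-U-R_0\}$, outside which $u=0$ by (i). Away from $Z$ we modify it so that it is smooth with bounded gradient. If $r_0$ is large, then $\psi\ge U$ on $B_{R_0}$ and $\psi\le2U$ near $Z$.

Put $k=\frac32Ur_0^\alpha r^{-\alpha-1}$ and $d=1-\tilde z/r\ge0$, so that $\psi=r(k-\beta d)$. Near $Z$ we have $k\le C/r_0$. A direct computation gives

$$r\Delta\psi=\alpha(\alpha+2-N)k-\beta(N-1),$$

$$|\nabla\psi|^2-\psi_z=\alpha k(1+\alpha k)-(1-2\beta)(\alpha k+\beta)d\le\alpha(1+\alpha k)\frac\psi r.$$

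The last inequality holds for large $r_0$, because $1-2\beta>\alpha$. Since $0\le K'(F)\le nK(F)/F$ and $\psi\le F$, the right-hand side of (5.1) is at most

$$\frac{K(F)}r\big(n\alpha-\beta(N-1)+Ck\big)\le0.$$

Thus $u\le\psi^+$ on $Z$. This gives $u\le C(1+z^+)^{-\alpha}$. In the wet region it also gives

$$|x'|^2=(r-\tilde z)(r+\tilde z)\le C(1+z^+)^{1-\alpha}.$$

Finally, use (5.2) with $V=\min\{U,CD^{-\alpha}\}$, for which $c_V\le CD^{-\alpha m}$, and take $D=R_0+(1+t)^{1/(1+\alpha m)}$. ∎

## 6 Stability of planar fronts

Throughout this section $\xi=z-ct$, $W=W(\xi)$, and spatial integrals are taken over $\Sigma$.

### 6.1 Proof of Theorem 1.8 (i)

If $u_+>0$, Theorem 1.5 applies directly with $\bar u=W$.

If $u_+=0$, replace $\ell(\theta)=c\theta$ by $\ell_\varepsilon(\theta)=c\theta+\varepsilon(\theta-\varepsilon)$. For small $\varepsilon$, this line meets the graph of $\kappa$ at a point of $(0,\varepsilon)$ and at a point slightly above $\theta_-$. Let $W_\varepsilon$ be the corresponding positive front, placed so that $\Gamma(W_\varepsilon)=\varepsilon$ at the first zero of $W$. Where $\Gamma\ge\varepsilon$, its slope function satisfies $j_\varepsilon\ge j$. Comparing the integrals of $1/j_\varepsilon$ and $1/j$, we find that $W_\varepsilon\ge W$ and $W_\varepsilon\to W$. We apply Theorem 1.5 to $W_\varepsilon(z-(c+\varepsilon)t)$ and let $\varepsilon\to0$.

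In both cases all pores with $b>W$ are empty. Hence

$$\vartheta:=\Gamma(W)-\theta\ge\mu\big(\Delta(u,W)\big)\ge0.\tag{6.1}$$

Let $\zeta_R(z)$ equal $1$ for $|z|\le R$, and fall to zero over a unit distance with a fixed profile. By (1.3) and (1.5),

$$\Big[\int\vartheta\zeta_R\Big]_0^t=\int_0^t\!\!\int\big(\kappa(\theta)u_z-\kappa(\theta)+\ell(\Gamma(W))\big)\zeta_R'.\tag{6.2}$$

The right-hand side is bounded independently of $R$, so $\vartheta$ is integrable over $\Sigma\times(0,t)$. By (6.1), on the two slabs where $\zeta_R'\ne0$ we have $\theta\to\theta_\pm$ and $u\to u_\pm$ in measure as $R\to\infty$. The last two terms in (6.2) therefore cancel in the limit.

If $u_+=0$, the first term vanishes on the lower slab for large $R$. On a slab where the limit pressure is positive, fix $\delta$ below that limit. The set $\{u\le\delta\}$ contributes $o(1)$, since its measure tends to zero and $q$ is bounded in $L^2$. On the rest of the slab, $\nabla(u\vee\delta)$ is bounded in $L^2$ and tends weakly to zero, while $\kappa(\theta)$ converges strongly. Thus the right-hand side of (6.2) tends to zero, and $\int\vartheta(t)=m_0$. ∎

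### 6.2 A Lyapunov functional

Let $u_+>0$. The function $j$ is Lipschitz on $[u_+,u_-]$, with some constant $L$, and vanishes at both ends. Define $S$ on $(u_+,u_-)$ by $W(-S(v))=v$, so that $S'=1/j$. On $\{u>u_+\}$, the function

$$\sigma=\xi+S(u)\le0$$

measures the local displacement of the front. It is constant exactly when $u$ is a translate of $W$.

For $\Lambda\ge L+1$, put $g(v)=e^{\Lambda S(v)}$ if $v>u_+$, and $g(v)=0$ otherwise. The function $g/j$ is increasing, so $g$ is Lipschitz below every level smaller than $u_-$. Define

$$Y=e^{\Lambda\xi}g(u)\le1,\qquad E=e^{\Lambda\xi}\int_Ps\,g(b)\,d\mu,\qquad E_0=e^{\Lambda\xi}\int_0^ug\,d\Gamma,\qquad E_1=E-E_0.$$

Thus $E_1\ge0$ is the contribution of the full pores with $b>u$. Their measure is $X=\theta-\Gamma(u)$. Below, $j$ without an argument means $j(u)$, and terms containing $Y$ are zero where $u\le u_+$.

We have $(jg)'=(j'+\Lambda)g\ge g$, and all full pores have $b\le W$. Therefore

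$$jY\le j(W),\qquad XY\le E_1,\qquad E\le Cj(W).\tag{6.3}$$

Note that $\int j(W)\,d\xi=u_--u_+$ is finite.

**Proposition 6.1.** *For sufficiently large $\Lambda$, the function $\mathcal E(t)=\int E\,dx$ is nonincreasing, and*

$$\int_0^\infty\!\!\int\big(E_1+jY|\nabla\sigma|^2\big)\,dx\,dt<\infty.\tag{6.4}$$

*Proof.* We first show that

$$\frac{YX^2}j\le\frac C\Lambda E_1,\tag{6.5}$$

with $C$ independent of $\Lambda$. For $u<b<u_-$ we have $j(b)\le j+L(b-u)$, and hence

$$\frac{g(b)}{g(u)}\ge\Big(1+\frac{L(b-u)}j\Big)^{\Lambda/L}\ge\frac{\Lambda(b-u)}j.$$

As in (4.3), the integral of $b-u$ over the full pores with $b>u$ is at least $X^2/C$. This proves (6.5).

Apply Lemma 4.1 to $\phi=e^{\Lambda\xi}g(v)\zeta(z)$, with a cutoff function $\zeta$. On compact sets $W$ stays away from $u_-$, so $g$ may be truncated there without changing any term. In the sense of distributions in time,

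$$\frac d{dt}\int E\zeta\le-c\Lambda\int E\zeta-\int q\cdot\nabla(Y\zeta).$$

On $\{u>u_+\}$ we have $\nabla u-e=j\nabla\sigma-(1+j)e$ and $K(u)(1+j)=\ell(\Gamma(u))$. Hence

$$q=\kappa(\theta)j\nabla\sigma-\ell(\Gamma(u))e-He,\qquad H=\big(\kappa(\theta)-K(u)\big)(1+j),\quad0\le H\le CX.$$

Since $\partial_zE_0=\Lambda E_0+Y\,\Gamma(u)_z$, an integration by parts gives

$$\int\ell(\Gamma(u))\,\partial_z(Y\zeta)=-c\int Y\zeta\,\Gamma(u)_z=c\int E_0(\Lambda\zeta+\zeta').$$

Together with $\nabla Y=\Lambda Y\nabla\sigma$, this yields

$$\frac d{dt}\int E\zeta\le-c\Lambda\int E_1\zeta+c\int E_0\zeta'-\int Y\big(\kappa(\theta)j\nabla\sigma-He\big)\cdot(\Lambda\zeta\nabla\sigma+\nabla\zeta).$$

The error caused by hysteresis is the term $\Lambda YH\sigma_z$. By Young's inequality and (6.5),

$$\Lambda YH|\nabla\sigma|\le\frac\Lambda4\kappa(\theta)jY|\nabla\sigma|^2+CE_1.$$

We now fix $\Lambda$ so large that $C\le c\Lambda/2$. Let $\zeta=\chi(z/R)^2$, where $\chi$ is a cutoff function equal to $1$ near $0$, and $R\ge1$. By (6.3), the terms containing $\nabla\zeta$ are bounded by

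$$\frac\Lambda4\kappa(\theta)jY|\nabla\sigma|^2\zeta+\frac CRj(W).$$

Letting $R\to\infty$, we obtain for $t_1<t_2$

$$\mathcal E(t_2)+\frac\Lambda2\int_{t_1}^{t_2}\!\!\int\big(cE_1+\kappa(\theta)jY|\nabla\sigma|^2\big)\le\mathcal E(t_1).$$

Since $\kappa(\theta)\ge K(u_+)>0$ where $Y>0$, the assertion follows. ∎

### 6.3 Proof of Theorem 1.8 (ii)

*Step 1: convergence in time averages.* Consider the windows

$$Q_{R,t}=\{|\xi|<R\}\times(t,t+1),\qquad t\to\infty.$$

Where $|\xi|<R$ and $Y>\varepsilon$, the pressure lies in a compact subset of $(u_+,u_-)$, so $j$ is bounded away from zero. By (6.4), $\nabla(Y\vee\varepsilon)\to0$ in $L^2(Q_{R,t})$ for each $\varepsilon>0$. Let $y(t)$ be the mean of $Y$ over $\{|\xi|<1\}$. The Poincaré inequality gives $Y-y\to0$ in $L^1(Q_{R,t})$ for every $R$.

The quantity $E_0$ is a continuous function of $(\xi,Y)$. If $Y$ equals a constant $y=e^{-\Lambda h}$, then $u=W(\xi+h)$ and $\int E_0=y\,\mathcal E_*$, where $\mathcal E_*>0$ is the value for $h=0$. The same formula holds for $y=0$. By (6.3) and (6.4),

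$$\int_t^{t+1}|\mathcal E-\mathcal E_*y|\to0.$$

Hence $Y\to y_\infty:=\mathcal E(\infty)/\mathcal E_*\in[0,1]$ in $L^1(Q_{R,t})$.

Suppose that $y_\infty=0$. Then $\mathcal E(t)\to0$, so $(\theta-\theta_+)^+\to0$ in $L^1(\{|\xi|<R\})$. Part (i) would give

$$m_0\ge\int_{\{|\xi|<R\}}\big(\Gamma(W)-\theta_+\big)\quad\text{for every }R,$$

which is impossible.

Thus $y_\infty=e^{-\Lambda h}$ with $h\ge0$, and $u\to W_h:=W(\xi+h)$ in $L^1(Q_{R,t})$. Since $XY\le E_1$, we also get $\theta\to\Gamma(W_h)$ in $L^1(Q_{R,t})$.

*Step 2: convergence at every time.* Let $\zeta_R$ be the cutoff function of Section 6.1. By (1.3) and (4.2), the function $t\mapsto\int\theta\,\zeta_R(\xi)$ is uniformly continuous on $(0,\infty)$. Step 1 therefore implies that

$$\int\big(\theta-\Gamma(W_h)\big)\zeta_R(\xi)\to0\quad\text{as }t\to\infty.\tag{6.6}$$

Let $s_h=\mathbf 1_{\{b\le W_h\}}$ be the state of the planar front $W_h$, and let $E_h$ be its energy density. Then $\int E_h=\mathcal E(\infty)$. Since $g$ is nondecreasing and $e^{\Lambda\xi}g(W_h)=y_\infty$,

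$$E-E_h-y_\infty\big(\theta-\Gamma(W_h)\big)=\int_P|s-s_h|\,\big|e^{\Lambda\xi}g(b)-y_\infty\big|\,d\mu.$$

Multiply this identity by $\zeta_R(\xi)$ and integrate. By (6.3), (6.6) and $\mathcal E(t)\to\mathcal E(\infty)$, the upper limit of the left-hand side is at most $C\int_{\{|\xi|>R\}}j(W)$. This is arbitrarily small for large $R$.

The integrand on the right-hand side is nonnegative, and its weight vanishes only for $b=W_h$. Hence

$$\int_P|s-s_h|\,d\mu\to0\quad\text{in }L^1(\{|\xi|<R\})\text{ for every }R.$$

This quantity dominates both $|\theta-\Gamma(W_h)|$ and $\mu(\Delta(u,W_h))$, which proves the convergence of $\theta$ and of $u$. ∎
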